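# Approximate Cartesian Tree Matching in Time Linear in the Text

Claude

*Autonomous unpublished manuscript*

## Abstract

Park, Amir, Landau and Park solved exact Cartesian tree matching in linear time and left approximate matching open. For a text of length $n$ and a pattern of length $m$, the best known bounds for a constant number of errors were $O(n\sqrt m)$ for substitutions and $O(n^3m)$ for edits. We remove the dependence on $m$ in both problems. We give deterministic algorithms running in $O(nk\log^2k)$ time for $k$ substitutions and in $O(nk^7)$ time for $k$ edits. We also show that an $O(nk^{1-\delta})$-time algorithm for either problem would give an exponential speed-up for satisfiability of general Boolean formulas. Barring such a speed-up, the exponent of $k$ in our substitution bound is optimal.

## 1. Introduction

The Cartesian tree $CT(S)$ of a string of numbers has the leftmost minimum of $S$ as its root. Its two subtrees are the Cartesian trees of the parts to the left and right of the root. Write $S\approx S'$ if $CT(S)=CT(S')$.

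Fix a pattern $P[1..m]$, a text $T[1..n]$ and a threshold $k$, with $1\le k\le m\le n$. Let $\mathrm{hd}(X)$ be the least number of substitutions that turn $X$ into a string $S\approx P$. Define $\mathrm{ed}(X)$ in the same way, also allowing insertions and deletions. Symbols, including new ones, are real numbers that can be compared in constant time. Throughout, $\log k$ means $\log_2(2k)$.

### Previous work

Park et al. [1] found all exact occurrences in $O(n)$ time and proposed approximate matching as a research problem. Auvray et al. [2] studied different notions of a single error. Kim and Han [3] gave the first algorithms for hd and ed. Charalampopoulos, Ellert and Mohamed [4] improved the substitution bound for small $k$. The table lists the earlier bounds as stated in [4].

| Errors | Previous bounds | This paper |
|---|---|---|
| substitutions | $O(nmk)$ [3]; $O(n\sqrt m\,k^{2.5})$ for $k\le m^{1/5}$ and $O(nk^5)$ for $k\ge m^{1/5}$ [4] | $O(nk\log^2k)$ |
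| edits | $O(n^3mk)$ [3] | $O(nk^7)$ |

### Results

**Theorem 1.** The values $\min(k+1,\mathrm{hd}(X))$ for all length-$m$ fragments $X$ of $T$ can be computed deterministically in $O(nk\log^2k)$ time.

**Theorem 2.** All fragments $X$ of $T$ with $\mathrm{ed}(X)\le k$, and their distances, can be computed deterministically in $O(n\cdot\min(k^7,mk^3))$ time.

**Theorem 3.** Let $0\le\gamma<1$. Suppose one can decide in $O(nk^\gamma)$ time whether some fragment has $\mathrm{hd}\le k$, or whether some fragment has $\mathrm{ed}\le k$. Then satisfiability of De Morgan formulas with $w$ variables and $t$ leaves can be decided in $2^{(1+\gamma)w/2}\,t^{O(1)}$ time.

Thus both problems take linear time for every fixed $k$. Theorem 1 matches, up to logarithms of $k$, the classical $O(nk)$ bound for ordinary strings [5].

Ordinary $k$-mismatch matching can be solved in $O(n\sqrt{k\log k})$ time [6]. Theorem 3 is a barrier to such an improvement here, of the kind proved for ordinary edit distance in [7]. It is a reduction, not an unconditional lower bound. It applies to formulas of size $2^{o(w)}$ and does not assume the (Strong) Exponential Time Hypothesis, whose refutation has been announced [8].

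Theorems 1 and 3 also hold when all symbols, including new ones, must be integers. Theorem 2 uses the density of the reals, and we do not claim it for that variant.

### Approach

The main obstacle is that an error exposes information that the text's Cartesian tree does not record. For example, $(1,3,0,4,2)\approx(2,4,0,3,1)$, but the two trees differ once $0$ is replaced by $9$.

For substitutions, we record the $k+1$ nearest smaller values on each side of every text position. A planarity argument shows that $O(k)$ jumps, in the style of Landau and Vishkin [5], find all tree edges that a window violates. We then reduce the window to $O(k\log k)$ nodes without changing its distance.

For edits, we use the "few candidates or periodicity" approach [9], which [4] brought to Cartesian matching with substitutions, together with the idea of trimming periodic fragments. The new ingredients are a dichotomy that loses no power of $m$ and a trimming lemma that permits insertions and deletions.

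## 2. Preliminaries

We compare positions of a string by value, breaking ties in favour of the left position. The words *smaller* and *minimum* refer to this total order.

Node $u$ is an ancestor of $v$ exactly when $u$ is the minimum of the closed interval between them. Hence $\approx$ passes to corresponding subfragments.

Let $\mathrm{psv}(v)$ and $\mathrm{nsv}(v)$ be the nearest smaller positions to the left and right of $v$, with defaults $0$ and $|S|+1$. The subtree of $v$ occupies the open interval $(\mathrm{psv}(v),\mathrm{nsv}(v))$. Either function determines the tree [1]. A string $S$ of length $m$ satisfies $S\approx P$ if and only if, on all edges of $CT(P)$,

$$S[u]<S[\text{left child of }u],\qquad S[u]\le S[\text{right child of }u].\tag{1}$$

The following queries take constant time after deterministic linear preprocessing:

- Range minima, lowest common ancestors and level ancestors [10].
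- The longest common prefix of the label sequences on two upward paths in an $N$-node forest with integer labels $O(N)$. This uses Shibuya's linear-time suffix tree of a tree [11] and lowest common ancestors. Strings are a special case.

**Lemma 4.** After $O(n)$ preprocessing, given $a$ and $b$, the largest $\ell$ with $P[a..a+\ell)\approx T[b..b+\ell)$ can be found in constant time.

*Proof.* Regard $a,b$ as positions of $S=PT$, and let $\ell_0$ be the largest length allowed by the ends of $P$ and $T$. Put $ND[x]=\mathrm{nsv}(x)-x$ and $PD[x]=x-\mathrm{psv}(x)$.

Let $e$ be the length of the longest common prefix of $ND$ at $a$ and $b$, capped at $\ell_0-1$. Let $a+\mu$ be the minimum of $S[a..a+e]$. Let $f$ be the length of the longest common prefix of $PD$ at $a+\mu+1$ and $b+\mu+1$. Return

$$\ell=\min(\ell_0,\ \mu+1+f,\ \mu+ND[a+\mu],\ \mu+ND[b+\mu]).$$

In the two fragments of length $\ell$, the nsv pointers before offset $\mu$ agree and end at offsets at most $\mu$. Both minima are therefore at offset $\mu$. The psv pointers after offset $\mu$ stay inside the fragments and agree. So the fragments match.

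Suppose $\ell<\ell_0$ and the fragments of length $\ell+1$ also match. If their minima are at offset $\ell$, all earlier nsv pointers agree. Then $e\ge\ell$, contradicting the choice of $\mu$. Otherwise $\ell=\mu+1+f$, and the psv pointers at offset $\ell$ are internal and differ, again a contradiction. ∎

Let $\mathrm{psv}_r(x)$ be the $r$-th nearest smaller position to the left of $x$ in $T$.

**Lemma 5.** All values $\mathrm{psv}_r(x)$ with $r\le k+1$ can be computed in $O(nk)$ time.

*Proof.* Scan from right to left with $k+1$ stacks. Stack $r$ holds the scanned positions for which exactly $r-1$ answers have been found, with the largest on top.

At position $x$, handle $r=k+1,\dots,1$ in turn. The entries of stack $r$ that are larger than $x$ receive $\mathrm{psv}_r=x$. They move as a block to stack $r+1$, or are discarded if $r=k+1$. Then push $x$ on stack 1. The stacks stay sorted, and each position moves at most $k+1$ times. ∎

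## 3. Substitutions

Fix a window $X=T(s..s+m]$. In this section the tree and the unsubscripted functions psv and nsv refer to $P$ unless stated otherwise. Call an edge of $CT(P)$ *bad* if $X$ violates (1) on it.

### 3.1 Finding the bad edges

**Lemma 6.** After $O(nk)$ preprocessing, for any window we can, in $O(k\log k)$ time, either conclude that $\mathrm{hd}(X)>k$ or list all bad edges, which then number $O(k)$.

*Proof.* We find the bad edges to right children. Left children are handled by the mirror procedure.

The *link* of $v$ is the pair $(\mathrm{psv}(v),v)$, provided $\mathrm{psv}(v)>0$. Every edge to a right child is a link.

Using Lemma 4, greedily cut $[1,m]$ into maximal *pieces* on which $P$ and $X$ match. If there are more than $2k+1$ pieces, then $\mathrm{hd}(X)>k$. Links inside a piece are satisfied. It remains to examine the prefix minima of each piece. For a piece starting at $a$, these form the *chain* $a,\mathrm{nsv}(a),\mathrm{nsv}(\mathrm{nsv}(a)),\dots$.

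For a chain node $v$ with link $(u,v)$, set $\rho(v)=r$ if $s+u=\mathrm{psv}_r(s+v)$ for some $r\le k+1$. Otherwise set $\rho(v)=\bot$. Binary search computes $\rho(v)$ in $O(\log k)$ time.

**Traversal.** Walk along each chain. Stop on leaving the piece, or on reaching a node with no link, since later chain nodes then have none either. At a node $v$ with link $(u,v)$, take one of two steps.

1. If $\rho(v)=r\ne\bot$, skip the maximal run of chain nodes with $\rho=r$. All their links are satisfied.
2. If $\rho(v)=\bot$, test the edge from $u$ to its right child, and move to $\mathrm{nsv}(u)$. All chain nodes skipped have psv equal to $u$, so no other edge is missed. If $\mathrm{nsv}(u)$ lies in the piece, it is a chain node.

To implement step 1, build a forest on the positions of $P$ with parent function nsv and labels $v-\mathrm{psv}(v)$. For each $r\le k+1$, build a forest on the positions of $T$ with the nsv function of $T$ as parent function and labels $x-\mathrm{psv}_r(x)$. Undefined labels are given one special symbol in $P$ and another in $T$. The total size is $O(nk)$.

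Within a piece, the upward paths from $v$ and $s+v$ correspond. So one common-prefix query and one level-ancestor query perform step 1.

**Number of steps.** Suppose that substituting a set $D$ of at most $k$ positions makes $X$ match $P$. Then:

$$\text{if }u\text{ is a proper ancestor of }v\text{ and }u,v\notin D,\text{ then }u\text{ is smaller than }v\text{ in }X.\tag{2}$$

At most $2k+1$ steps are the last step of their piece. We count the others.

If a link $(u,v)$ avoids $D$, then by (2) $u$ is smaller than $v$ in $X$, and every smaller position between them lies in $D$. Thus $\rho(v)\ne\bot$. Step 2 therefore starts at a node of $D$, or lands at $\mathrm{nsv}(u)$ for some $u\in D$. No node is visited twice, so there are at most $2k$ such steps.

Each remaining step of type 1 yields its own pair of consecutive chain nodes $v<v'$, with links $(u,v)$ and $(u',v')$, such that $\rho(v)\ne\rho(v')$. We bound the number of these pairs.

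Refine the pieces into at most $4k+1$ *cells* by making each element of $D$ a singleton. The *signature* of a chain node is the pair of cells that its link joins. Links do not cross, so the distinct signatures are the edges of a simple outerplanar graph on the cells. There are at most $8k$ of them.

Each signature occurs on one chain. It occurs contiguously there, because the two ends of the links move monotonically. Hence at most $8k$ pairs have different signatures.

Suppose $v$ and $v'$ have the same signature. Then $v,v'\notin D$ and $D\cap[u,v)=D\cap[u',v')$. Moreover, either $u=u'$ or both lie outside $D$. By (2), $\rho(v)$ and $\rho(v')$ can differ only if some $z\in D\cap[u,v)$ lies between $v'$ and $v$ in the order of $X$.

For fixed $z$, the nodes $y\notin D$ with $\mathrm{psv}(y)\le z<y$ are prefix minima of $P(z..m]$. By (2), they decrease in $X$. The nodes $v,v'$ are consecutive among them, so $z$ accounts for at most one pair.

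The total is at most $(2k+1)+2k+8k+k\le14k$ steps. We reject the window if this limit is exceeded. ∎

### 3.2 From bad edges to the distance

Let $\lambda(v)$ be the number of left edges on the path from the root to $v$, and put

$$Y[v]=X[v]-\varepsilon\lambda(v).$$

Over the integers, take $\varepsilon=1$. Over the reals, take $\varepsilon>0$ sufficiently small, which amounts to comparing the pairs $(X[v],-\lambda(v))$ lexicographically. Condition (1) says that $Y$ is nondecreasing down the tree.

The *conflict graph* $G$ joins $u$ and $v$ when $u$ is an ancestor of $v$ and $Y[u]>Y[v]$. The positions left unchanged must form an independent set. Conversely, any independent set can be left unchanged: give every other node the $Y$-value of its nearest unchanged ancestor, or $\min Y$ if it has none. Therefore $\mathrm{hd}(X)$ equals the vertex cover number $\tau(G)$.

**Lemma 7.** Given the list of $O(k)$ bad edges, $\min(k+1,\tau(G))$ can be computed in $O(k\log^2k)$ time.

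*Proof.* We will *mark* $O(k\log k)$ nodes. Marking a node and each of the following queries take $O(\log k)$ time.

- *Find an unmarked proper descendant of $u$ with least $Y$.* A minimizer closest to $u$ is a child of $u$, has a marked parent, or is the lower end of a bad edge. Keep the unmarked nodes of the last two kinds in a balanced search tree ordered by position and supporting range minima.
- *Find the lowest unmarked ancestor of a marked node.* Keep the connected components of marked nodes, with their tops, in a union–find structure.

All changes to working arrays are undone after each window.

**Phase 1: a small vertex cover.** Process the nodes in postorder. If $u$ conflicts with an unmarked descendant, mark both, and say that $u$ *fires*. After $u$ is processed, its subtree has no conflict between unmarked nodes.

By this invariant, a node can fire only if one of its child edges is bad or one of its children has fired. A priority queue lets us visit only those nodes.

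The marked pairs form a matching of $G$, so we reject after $k+1$ firings. Otherwise the marked set $C$ is a vertex cover with $|C|\le2k$.

**Phase 2: a kernel.** Perform $R=\lfloor\log_2k\rfloor+3$ rounds. In each round, every $c\in C$ in turn picks and marks one unmarked neighbour in $G$, if it has one. The two queries find such a neighbour. Indeed, unmarked nodes do not conflict, so the lowest unmarked ancestor has the largest $Y$ among unmarked ancestors.

Let $K$ be the final marked set. We claim that $\tau(G[K])=\tau(G)$.

Let $Z$ be a minimum vertex cover of $G[K]$. Let $A_j$ be the set of nodes of $C\setminus Z$ that picked a neighbour in round $j$. All nodes they picked lie in $Z\setminus C$. If $|A_j|>\sum_{i>j}|A_i|$ held for every $j\le R$, then $|A_1|\ge2^{R-1}>2k$, which is impossible. Choose $j$ with $|A_j|\le\sum_{i>j}|A_i|$, and set

$$Z'=(Z\cup A_j)\setminus\{\text{nodes picked after round }j\}.$$

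Then $|Z'|\le|Z|$. Every edge of $G$ has the form $cv$ with $c\in C$. If $c\notin Z'$, then $c\notin Z$ and $c$ had no unmarked neighbour in round $j$. So $v$ was marked by the end of that round. Hence $v\in Z$ and $v$ was not removed. Thus $Z'$ covers $G$, which proves the claim.

**Phase 3: solving the kernel.** Conflicts, directed from ancestor to descendant, form a strict partial order. Form the bipartite graph that joins an upper copy of $u$ to a lower copy of $v$ for each directed conflict $(u,v)$ in $K$. By Dilworth's theorem in Fulkerson's form [12], its maximum matching has size $|K|$ minus the size of a largest antichain. This equals $\tau(G[K])$.

Process $K$ in postorder, matching each upper copy $u$ to its free lower neighbour $v$ of largest $Y$, if one exists. To see that this is optimal, take a maximum matching that agrees with all earlier decisions. If it leaves $u$ or $v$ unmatched, reassign $v$ to $u$. Otherwise, unless it already contains $uv$, it contains $uv'$ and $u'v$ with $u'$ later than $u$. Then $u'$ is an ancestor of $u$ and $Y[u']>Y[v]\ge Y[v']$, so the partners can be swapped.

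Store the free nodes of each completed subtree in a binary trie on their $Y$-ranks in $K$. Insertions, deletions and predecessor queries take $O(\log|K|)$ time. Merge tries recursively. Each merge step destroys a trie node, so all merges together take $O(|K|\log|K|)=O(k\log^2k)$ time. ∎

Applying Lemmas 6 and 7 to every window proves Theorem 1.

## 4. Edits

An *occurrence* is a fragment $T(s..e]$ together with at most $k$ edits that turn it into a string $S\approx P$. A pattern position $v$ is *kept at* $x$ if $S[v]$ is the unedited symbol $T[x]$.

For each multiple $g$ of $k$, *group* $g$ consists of the starting offsets $s\in[g,g+k)$. In an occurrence from this group, every *shift* (text coordinate minus aligned pattern coordinate) lies in

$$B_g=[g-k,\ g+2k).$$

### 4.1 Solving one group

The following is a banded form of the dynamic programming approach of Kim and Han [3].

**Lemma 8.** All fragments in one group with $\mathrm{ed}\le k$, and their distances, can be found in $O(mk^4)$ time.

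*Proof.* Replace the strict inequality in (1) by a gap of a formal infinitesimal $\varepsilon$.

Consider a possibly empty subtree occupying $(l,r]$, a text interval $(x,y]$ with $x-l,\,y-r\in B_g$, and a budget $c\le k$. Let $F[c]$ be the largest root value of a string with that tree obtainable from $T(x..y]$ by at most $c$ edits with shifts in $B_g$. Here $-\infty$ means infeasible and $+\infty$ means unconstrained.

For an empty subtree, $F[c]=+\infty$ if $0\le y-x\le c$, and $F[c]=-\infty$ otherwise. This accounts for deletions.

The root of a nonempty subtree is inserted at one of $O(k)$ places, or comes from one of $O(k)$ symbols $T[z]$. The choice fixes the text intervals of both subtrees. Put

$$M[c]=\max_{c_1+c_2=c}\min\bigl(F_{\rm left}[c_1]-\varepsilon,\ F_{\rm right}[c_2]\bigr).$$

An inserted or substituted root attains $M[c-1]$. A kept root attains $T[z]$, provided $T[z]\le M[c]$. Then $F[c]$ is the best of these values.

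Both arrays are nondecreasing. So all of $M$ is found in $O(k)$ time by starting at $(0,0)$ and repeatedly advancing the index of the smaller term. Each node has $O(k^2)$ intervals and $O(k)$ root choices, which gives the bound. ∎

Applying this to all $O(n/k)$ groups takes $O(nmk^3)$ time. We now prove the $O(nk^7)$ bound.

### 4.2 Candidates and periods

Call $g$ a *candidate* if $[1,m]$ can be partitioned into at most $2k+1$ intervals $J$, each of which is a singleton or satisfies $P[J]\approx T[J+d]$ for some $d\in B_g$. Every group with an occurrence is a candidate. Greedy use of Lemma 4 tests a group, and finds its partition, in $O(k^2)$ time.

Divide the groups into $O(n/m)$ *batches*, such that the groups in a batch are congruent modulo $6k$ and differ by at most $m$. It suffices to solve each batch in $O(mk^7)$ time.

If a batch has at most one candidate, use Lemma 8. Otherwise let $p$ be the least difference between two of its candidates. Then $6k\le p\le m$, and the batch has at most $2m/p$ candidates.

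Say that $S[a..b]$ has *period* $q$ if $S[a..b-q]\approx S[a+q..b]$. This holds vacuously for fragments of length at most $q$. Periods pass to subfragments and to matching strings.

Take two candidates at distance $p$. The common refinement of their partitions cuts $P$ into $O(k)$ intervals, which we now call *pieces*. A nonsingleton piece $[a,b]$ matches the text at two shifts $d$ and $d+q$, where $3k<q<2p$. Therefore

$$P[a+q..b]\approx T[a+d+q..b+d]\approx P[a..b-q].$$

So **every piece has a period $q$ with $3k<q<2p$.** Different pieces may have different periods.

The next observation also appears in [4].

**Lemma 9.** In a fragment with period $q$, the minimum $\mu$ lies among the first $q$ or the last $q$ positions. In the first case, $\mu,\mu+q,\dots$ are suffix minima of the fragment. In the second case, $\mu,\mu-q,\dots$ are prefix minima.

*Proof.* Otherwise $\mu$ would be the minimum of both shifted copies, at different offsets. By the period, if $j$ is a suffix minimum, so is $j+q$. The second case is symmetric. ∎

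Put $L=2p(k+2)$. Call a node of $CT(P)$ *left-long* if its left subtree has at least $L$ nodes, and define *right-long* symmetrically. We distinguish two cases by counting these nodes.

### 4.3 Many long nodes of both kinds

**Lemma 10.** Suppose there are more than $k$ left-long nodes and more than $k$ right-long nodes. Then all but $O(k^3)$ candidates of the batch can be discarded in $O(mk^2)$ time.

*Proof.* Call a fragment *rising* if every $2p$ consecutive positions contain one of its suffix minima. Call it *falling* if the same holds for prefix minima. Both properties pass to subfragments. A fragment of length at least $4p$ cannot have both, because a suffix minimum cannot precede a prefix minimum. By Lemma 9, a fragment with a period below $2p$ has one of them.

The *pattern breaks* are the endpoints of the pieces. Let $g_1,g_2$ be the first and last candidates. For $i=1,2$, refine the partition of $g_i$ by the pieces, and call $g_i+j$ a *text break* for every resulting endpoint $j$. There are $O(k)$ breaks of each kind.

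A position of $P$, or a position of $T$ in $(g_1,g_2+m]$, is *deep* if it is more than $3L$ away from every break of its string. Its neighbourhood of radius $2L$ then has a period below $2p$. For the text, this holds because the two ranges $(g_i,g_i+m]$ cover $(g_1,g_2+m]$, and each shift in $B_{g_i}$ differs from $g_i$ by less than $L$.

Give each deep position the *type*, rising or falling, of this neighbourhood. Adjacent deep positions have the same type.

Discard $g$ if $|g+b-x|>6L+1$ for every pattern break $b$ and every text break $x$. Candidates are at least $p$ apart, so $O(k^2L/p)=O(k^3)$ remain. Suppose, for a contradiction, that a discarded $g$ has an occurrence.

**Claim.** If $g+j$ is deep and rising, no left-long node $v$ with $|v-j|\le L$ is kept.

Suppose $v$ is kept at $x$. The interval $[x-2p(k+1),x]$ lies within distance $2L$ of $g+j$, so it contains $k+1$ positions smaller than $x$. It also lies inside the occurrence, since $v>L$. One of those positions is therefore unedited. Its pattern position precedes $v$ by at most $2p(k+1)+k\le L$, so it belongs to the left subtree of $v$. A descendant of $v$ cannot be smaller than $v$ in the edited string. This proves the claim, and its mirror image holds in the same way.

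If $j$ is deep and falling, then $[j,j+L]$ contains $k+1$ left-long nodes, and one of them is kept. By the claim, $g+j$ is not deep and rising. Together with the mirror argument, this shows that $j$ and $g+j$ have the same type whenever both are deep.

Because $g$ was discarded, for every $j<m$ either $j,j+1$ are both deep or $g+j,g+j+1$ are both deep. Hence a single type applies along the whole window. Suppose it is rising.

A left-long node $v$ cannot be deep and rising in $P$, since one of the preceding $2p$ positions would then be smaller. So $g+v$ is deep and rising, and by the claim $v$ is not kept. Thus there are at most $k$ left-long nodes, a contradiction. If the type is falling, we contradict the number of right-long nodes instead. ∎

In this case, Lemma 8 solves the remaining candidates in $O(mk^7)$ time.

### 4.4 Trimming

Let $Q$ be a Cartesian tree on $q+1$ positions whose root is its first position. A fragment $S[a..a+Nq]$ is a *$Q$-chain* if each *block* $S[a+jq..a+(j+1)q]$, for $0\le j<N$, has tree $Q$.

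All block endpoints are suffix minima of the chain. The tree of the chain is obtained by identifying the last node of each copy of $Q$ with the root of the next. Consequently:

- $Q$-chains of equal length match, and each has period $q$.
- A position that is smaller than the next $q$ positions of the chain is a suffix minimum of the chain.

Fix a group $g$ and put $h=2k+4$. A *zone* is a pair of $Q$-chains $P[a..b]$ and $T[a+d..b+d]$ such that:

- $d\in B_g$, $q>3k$, and there are $N\ge2h$ blocks;
- in $CT(P)$, node $b$ is reached from $a$ using only right edges.

The nodes of this right path are exactly the suffix minima of $P[a..b]$.

To *trim* the zone, delete $P(a+hq..b-hq]$ and $T(a+d+hq..b+d-hq]$. In $CT(P)$, this splices out a section of the right path together with its left subtrees. In the block at the join, the first symbol is replaced by one that is no larger, so the block still has tree $Q$. The result is therefore a zone with $2h$ blocks.

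**Lemma 11.** Let $s\in[g,g+k)$ and $|e-s-m|\le k$. Trimming preserves $\min(k+1,\mathrm{ed}(T(s..e]))$, where $e$ is reduced by the deleted length. The same holds for the mirror image of a zone.

*Proof.* Let $(P,T)$ be either the original or the trimmed instance, and let $(P^*,T^*)$ be the other. Given an occurrence in the first, with edited string $S$, we construct one in the second at no greater cost. A star on a position denotes its copy in the second instance.

**Two unedited blocks.** Each edit touches at most two pattern blocks. Hence one of the blocks $1,\dots,2k+1$ is copied verbatim from the text, and so is one of the blocks $N-2k-3,\dots,N-3$. Let their first positions be $u_1,u_2$, kept at $x_1,x_2$.

Both $T[x_1..x_1+q]$ and $T[x_2..x_2+q]$ have tree $Q$. Also $|x_i-u_i-d|<3k<q$. So, in both strings, the first of these blocks lies in the common initial part of the two zones, and the second lies in their common final part. Moreover, $u_2$ and $x_2$ are each at least $2q$ from the end of their chains.

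**A cheap replacement between them.** Put

$$\ell=\min(u_2^*-u_1,\ x_2^*-x_1).$$

By periodicity, $Q$-chains start at $u_1$ in $P^*$ and at $x_1$ in $T^*$, and continue as long as whole blocks fit in the zone. Therefore

$$P^*[u_1..u_1+\ell+q]\approx T^*[x_1..x_1+\ell+q].$$

Either $u_1+\ell=u_2^*$ or $x_1+\ell=x_2^*$, and that position is smaller than the next $q$ positions. By the displayed match, both $u_1+\ell$ and $x_1+\ell$ have this property. So both are suffix minima of their chains.

Start with $W=T^*[x_1..x_1+\ell]$. If $u_1+\ell<u_2^*$, then $W$ ends in the value $T[x_2]$, and we append symbols for the positions $(u_1+\ell,u_2^*]$. Give those on the right path the value $T[x_2]$, and fill their left subtrees with larger values satisfying (1).

In either case $W\approx P^*[u_1..u_2^*]$. Its first value is $S[u_1]$, and its last value is at most $T[x_2]=S[u_2]$. It is obtained from $T^*[x_1..x_2^*]$ by

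$$|(u_2^*-u_1)-(x_2^*-x_1)|=|(u_2-u_1)-(x_2-x_1)|$$

insertions or deletions. The given occurrence spends at least this many edits between $u_1$ and $u_2$.

**Validity.** Replace $S[u_1..u_2]$ by $W$. Edges of $CT(P^*)$ inside $[u_1,u_2^*]$ satisfy (1) by the choice of $W$. Edges outside this interval are unchanged. The only edges leaving it are incident to $u_1$, whose value is unchanged, or lead from $u_2^*$ to its right child. The value at $u_2^*$ has not increased. So the new string matches $P^*$.

**The mirror case.** The path now consists of left edges, so the inserted path values must increase strictly away from $T[x_2]$. Choose them between $T[x_2]$ and the value in $S$ of the left child of $u_2$. This open real interval is nonempty by (1). The rest of the proof is unchanged. ∎

### 4.5 Few long nodes of one kind

Suppose there are at most $k$ left-long nodes. The case of at most $k$ right-long nodes is its mirror image.

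For a candidate $g$, take the common refinement of its partition and the pieces. For every left-long node $v$, also make $v$ and $\mathrm{psv}(v)$ singletons (ignoring the value $0$). This gives $O(k)$ intervals.

Consider one such interval $J$ with $|J|>L+2p(2h+2)$. It has a period $q\in(3k,2p)$ and matches the text at a shift $d\in B_g$. We show that all but $O(L)$ of its positions lie in one zone.

The minimum $a$ of $J$ is not among its last $q$ positions, since it would then be left-long. By Lemma 9, it is among the first $q$, and $a,a+q,\dots$ are suffix minima of $J$. Let $b$ be the last of these with $b+L\le\max J$. Then $P[a..b]$ and $T[a+d..b+d]$ are $Q$-chains for a common $Q$, with at least $2h$ blocks.

Let $v=\mathrm{nsv}(b)$, so $v>\max J$. All positions in $(a,v)$ are larger than $a$. If $v=m+1$, then $\mathrm{nsv}(a)=v$. Otherwise the left subtree of $v$ contains $[b,v)$, so $v$ is left-long. Then $\mathrm{psv}(v)<b$ lies outside $J$, hence before $a$, and again $\mathrm{nsv}(a)=v$.

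Thus $b$ is a descendant of $a$, and their subtrees end at the same position. The path from $a$ to $b$ therefore uses only right edges, and we have a zone.

These zones are more than $3k$ apart in $P$, so they are also disjoint in $T$. Trimming one leaves the others zones with the same shifts. Trim them all.

Each of the $O(k)$ intervals now has length $O(kp)$. The trimmed pattern, and the trimmed part of the text relevant to group $g$, have length $O(k^2p)$. They can be built in that time by copying the retained symbols. By Lemmas 8 and 11, the group is solved in $O(k^6p)$ time. The at most $2m/p$ candidates therefore take $O(mk^6)$ time in total.

In every case a batch takes $O(mk^7)$ time. This proves Theorem 2. ∎

## 5. Reduction from formula satisfiability

Let $\Phi$ be a formula with $t$ leaves and with negations only at the leaves. Assume that $w$ is even, and split an assignment into halves $a$ and $b$. Each half has $N=2^{w/2}$ possible values.

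### Formulas as increasing subsequences

For each subformula $f$, we build a sequence of distinct numbers, called *points*, and an integer $c_f$. The length of the sequence and $c_f$ do not depend on the assignment. The values depend only on $b$. Some points are *disabled*, depending only on $a$.

The longest increasing subsequence of enabled points will have length $c_f$ if $f(a,b)$ is true, and $c_f-1$ otherwise.

Let $U\oplus V$ and $U\ominus V$ denote concatenation with all values of $V$ placed above, respectively below, those of $U$. The first operation adds the lengths of the longest increasing subsequences, and the second takes their maximum. Let $I_j$ be an increasing sequence of $j$ enabled points.

| Subformula | Sequence | Target |
|---|---|---|
| literal in $a$ | one point, disabled if the literal is false | $1$ |
| literal in $b$ | two points, increasing exactly if the literal is true | $2$ |
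| $f\wedge f'$ | $(f\oplus f')\ominus I_{c_f+c_{f'}-1}$ | $c_f+c_{f'}$ |
| $f\vee f'$ | $(f\oplus I_{c_{f'}})\ominus(f'\oplus I_{c_f})$ | $c_f+c_{f'}$ |

The required property follows by induction. For $\Phi$, the target $c$ is at most $2t$, and the number $r$ of points is $O(t^2)$.

### The strings

Let $H=2Nr+3$.

For the text, list all values of $b$ twice in the same order, and combine their sequences with $\oplus$, using integers in $[1,H)$. Each sequence is one *gadget*.

The pattern has one gadget of $r$ points for each $a$. Enabled points receive integers in $[1,H)$ that increase along the whole pattern. Disabled points receive the value $3H$.

In both strings, precede the $i$-th point of every gadget by the *marker*

$$(2H,\ H+1,\ H+2,\ \dots,\ H+i+2,\ H).$$

A marker together with its point is a *segment*. Set $k=N(r-c+1)-1$.

### Correctness

**If $\Phi(a,b)$ is true, some window has $\mathrm{hd}\le k$.** Choose a window that aligns the gadget of $a$ with a gadget of $b$. Keep all markers and, in each gadget, a longest increasing subsequence of enabled points. Replace disabled points by $3H$. Replace every other point by the value of the preceding kept point, or by $0$ if there is none.

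The positions of the resulting string have the same order as those of $P$, so the two match. Each gadget uses at most $r-c+1$ substitutions, and the chosen one uses $r-c$. The total is at most $k$.

**If some fragment has $\mathrm{ed}\le k$, then $\Phi$ is satisfiable.** Charge each substitution or insertion to the pattern position it creates, and each deletion to the next pattern position, if there is one. Some pattern gadget, say that of $a$, receives at most $r-c$ charges. At least $c$ of its segments are therefore copied verbatim from the text.

The $i$-th marker consists of one descent, exactly $i+1\ge2$ ascents, and one descent. This shape occurs in the text only at $i$-th markers. So the shifts of the copied segments are multiples of the gadget length. They differ by at most $r-c$, so they are equal. These segments therefore come from a single text gadget, say that of $b$.

Every text point is preceded by a descent, so the corresponding pattern points are enabled. Enabled points are suffix minima of $P$, so the copied text points increase. This is an increasing subsequence of at least $c$ enabled points. Hence $\Phi(a,b)$ is true.

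Since $\mathrm{ed}\le\mathrm{hd}$, both decision problems are equivalent to satisfiability of $\Phi$ on this instance. Finally, $n=O(Nt^4)$ and $k=O(Nt^2)$. An $O(nk^\gamma)$-time algorithm therefore decides satisfiability in $O(N^{1+\gamma}t^6)$ time. This proves Theorem 3. ∎
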